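\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Homogeneous generalized Ricci flow]{Bi-invariant metrics on simple Lie groups attract the homogeneous generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a compact simple Lie group, every left-invariant generalized Ricci flow with cohomologically non-trivial torsion is immortal and converges to a bi-invariant metric. This proves a conjecture of Garcia-Fernandez and Streets for simple groups. We also find all semisimple groups for which the conjecture holds, answer a question of Fusi, Lafuente and Stanfield, and give criteria for immortality and convergence on compact homogeneous spaces.
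\end{abstract}

\section{Introduction}

A pair $(g,H)$, consisting of a Riemannian metric and a closed $3$-form on a manifold $M$, is said to evolve by the \emph{generalized Ricci flow} if
\begin{equation}\label{eqn: flow}
\frac{\partial}{\partial t} g=-2\,ric+\tfrac12H^2,\qquad \frac{\partial}{\partial t}H=-dd^*H.
\end{equation}
In an orthonormal frame, $H^2_{ij}=H_{ikl}H_{jkl}$ and $(d^*H)_{jk}=-\nabla_iH_{ijk}$. All norms and inner products are the full tensor ones, so that $|H|^2=H_{ijk}H_{ijk}$. We write
$$\cR=ric-\tfrac14H^2,\qquad \cS=sc-\tfrac1{12}|H|^2,$$
where $sc$ is the scalar curvature. The pair is \emph{Bismut-Ricci flat} if $\cR=0$ and $d^*H=0$. This says that the metric connections
$$\nabla^\pm_VW=\nabla_VW\pm\tfrac12H(V,W,\cdot)^\sharp$$
have no Ricci curvature. It is \emph{Bismut flat} if $\nabla^+$, or equivalently $\nabla^-$, is flat. See \cite{GFS} for background.

The flow preserves the class $[H]$, and a non-zero class can stop a positively curved space from shrinking. The basic example is a compact connected Lie group $G$. An $\Ad$-invariant symmetric form $Q$ on $\g$ has a Cartan form $H_Q(X,Y,Z)=Q([X,Y],Z)$. When $Q$ is a bi-invariant metric, the \emph{standard pair} $(Q,H_Q)$ is Bismut flat. As $H\mapsto -H$ is a symmetry of the flow, the sign of $H_Q$ is immaterial. The following is \cite[Conjecture 4.14]{GFS}, as formulated in \cite{FLS2}.

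\begin{quote}
\textbf{Conjecture (Garcia-Fernandez--Streets):} Let $Q$ be a bi-invariant metric on a compact semisimple group. Every left-invariant solution of Eqn.~\ref{eqn: flow} in the class $[H_Q]$ is immortal and converges to the standard pair.
\end{quote}

The general theory of invariant solutions is due to Fusi-Lafuente-Stanfield \cite{FLS1}. In \cite{FLS2} these authors prove the conjecture for initial data near the standard pair. They also find a second fixed point on products $L\times L$, so the convergence statement fails for some non-simple groups. They leave open the case of simple groups, as well as immortality, and they ask whether the standard pair is a global maximum of $\cS$ in its class. Global convergence was known for the pluriclosed flow \cite{GFJS}, which requires a compatible complex structure. Our main result needs no assumption on the initial pair beyond its class.

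\begin{thm}\label{thm: simple}
Let $G$ be a compact connected simple Lie group and $(g_0,H_0)$ a left-invariant pair with $[H_0]\neq0$. Write $[H_0]=\pm[H_Q]$, with $Q$ a bi-invariant metric. The generalized Ricci flow starting at $(g_0,H_0)$ exists for all $t\geq0$ and converges smoothly to $(Q,\pm H_Q)$.
\end{thm}

For other groups there can be further limits, and in the semisimple case we can list them. Let $G$ be compact and simply-connected, and let $\rho$ be a Lie algebra endomorphism of $\g$ which is nilpotent as a linear map. Denote the induced endomorphism of $G$ by the same letter, and put
$$Q_\rho=\sum_{j\geq0}(\rho^j)^*Q,\qquad \Psi_\rho:G\to G,\quad \Psi_\rho(a)=a\,\rho(a)^{-1}.$$

\begin{thm}\label{thm: groups}
Let $Q$ be a bi-invariant metric on a compact connected Lie group $G$.
\begin{enumerate}
\item Every left-invariant solution in the class $[H_Q]$ is immortal and converges to a Bismut flat pair.
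\item If $G$ is simply-connected, the left-invariant Bismut-Ricci flat pairs in $[H_Q]$ are exactly the pairs $\Psi_\rho^*(Q_\rho,H_{Q_\rho})$, with $\rho$ a nilpotent endomorphism of $\g$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: conjecture}
Let $Q$ be a bi-invariant metric on a compact connected semisimple group $G$.
\begin{enumerate}
\item The conjecture holds for $(G,Q)$ if and only if no simple ideal of $\g$ embeds into another simple ideal of $\g$.
\item Every left-invariant pair in $[H_Q]$ satisfies $\cS(g,H)\leq\cS(Q,H_Q)$, with equality only for the standard pair.
\end{enumerate}
\end{cor}

The second part answers the question of \cite{FLS2}. The fixed point found there corresponds to $\rho(X,Y)=(0,X)$.

These results come from a theorem on homogeneous spaces $M=G/K$, with $G$ compact and connected. We use the same letter for $X\in\g$ and for the vector field it generates on $M$. A \emph{moment map} for an invariant closed $3$-form $H$ is a linear, $G$-equivariant map $\xi:\g\to\Omega^1(M)$ with
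$$d\xi_X=i_XH.$$
One always exists if $G$ is semisimple. The function $\xi_X(X)$ is constant on $M$, and we call the quadratic form $Q(X,X)=\xi_X(X)$ the \emph{level}. An \emph{intermediate subalgebra} is an $\Ad(K)$-invariant subalgebra $\fl$ with $\fk\subsetneq\fl\subset\g$. It is \emph{isotropic} if $Q|_\fl=0$. It is \emph{toral} if the orthogonal complement of $\fk$ in $\fl$, for a fixed $\Ad$-invariant inner product, is central in $\fl$.

\begin{thm}\label{thm: general}
Consider a $G$-invariant generalized Ricci flow on $G/K$ whose initial $3$-form has a moment map of level $Q$.
\begin{enumerate}
\item If every isotropic intermediate subalgebra is toral, the solution is immortal.
\item If no intermediate subalgebra is isotropic, the solution converges to a Bismut-Ricci flat pair.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: generic}
Let $G$ be compact, connected and semisimple. If a class in $H^3(G;\mathbb R)$ has non-zero pullback under every non-trivial homomorphism $SU(2)\to G$, then all left-invariant solutions in that class are immortal. This covers every class outside finitely many hyperplanes.
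\end{cor}

The method resembles Jablonski's proof that homogeneous Ricci solitons are algebraic \cite{Jab}. There the Ricci tensor is paired with a deformation of the metric built from the transitive group. The divergence terms in the variation of scalar curvature are shown to vanish, and the pairing then forces a square to be zero. We do the same with a deformation of $(g,H)$ built from the Killing fields and their moment map. The resulting sum of squares gives both a monotone quantity and the rigidity of fixed points.

\begin{remark*}
Several other ingredients have precedents. Moment maps for $3$-forms come from gauged sigma models \cite{HS}. At a fixed point, our identity splits each symmetry into a $\nabla^+$-parallel and a $\nabla^-$-parallel part. This is the geometric form of the splitting of currents in conformal field theory, cf.\ \cite{PW}, and we do not claim that principle as new. Our monotone quantity is analogous to the trace against a Bismut flat background used in \cite{GFJS}. The extraction of subalgebras from degenerating metrics follows ideas of \cite{WZ,Bo04}.
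\end{remark*}

\section{Torsion classes by type}

Fix $M=G/K$ with $G$ compact and connected, and put $o=eK$. Fix an $\Ad$-invariant inner product $(\cdot,\cdot)$ on $\g$, with norm $\|\cdot\|$ and orthonormal basis $\{X_\alpha\}$. We identify $T_oM$ with $\fp=\fk^\perp$. On invariant pairs, Eqn.~\ref{eqn: flow} is an ODE in a finite-dimensional space, and convergence there is smooth convergence.

We need three elementary facts about moment maps.

First, equivariance gives $L_X\xi_X=0$, so $d(\xi_X(X))=-i_Xi_XH=0$. Thus the level is a well-defined $\Ad$-invariant form, and it vanishes on $\fk$.

Second, let $b$ be an invariant $2$-form and $X\mapsto f_X$ a linear equivariant map into $C^\infty(M)$. As $L_Xb=0$ and $Xf_X=0$,
\begin{equation}\label{eqn: gauge}
\xi_X-i_Xb+df_X
\end{equation}
is a moment map for $H+db$ with the same level. By averaging, every invariant form in $[H]$ is of the form $H+db$. Given an invariant metric, we can make the forms in Eqn.~\ref{eqn: gauge} coclosed, by taking for $f_X$ the mean-zero solution of a Poisson equation.

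Third, suppose $G$ is semisimple. Then $b_1(M)=0$, and $i_XH$ is exact because $\g=[\g,\g]$ and $L_Xi_YH=d\,i_Xi_YH$. The coclosed primitives, for any invariant metric, are unique and so form a moment map. Two moment maps for $H$ differ by exact forms, and $df(X)$ has mean zero for every function $f$. Hence the level depends only on $[H]$.

On $M=G$, the generating fields are right-invariant, and $\xi_X=Q(X,\cdot)$ is a moment map for $H_Q$ of level $Q$. If $G$ is semisimple, every class in $H^3(G;\mathbb R)$ is $[H_Q]$ for a unique invariant $Q$, so the level determines the class.

The hypotheses of Theorem \ref{thm: general} sort levels into three types.

\subsection*{Stable levels}
These have no isotropic intermediate subalgebra. On $M=G$, they are the definite forms. For an example with isotropy, let $\g=\g_1\oplus\g_2$ with simple factors, where $\g_1$ does not embed into $\g_2$. Let $\fk\neq0$ project injectively into both factors, with image maximal in $\g_1$. A non-zero level is then definite on each factor. So an isotropic subalgebra also projects injectively into both, and cannot be larger than $\fk$. Bismut-Ricci flat pairs on spaces of this kind are studied in \cite{LW}, and the flow on a diagonal family of metrics in \cite{Gu}.

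\subsection*{Semistable levels}
Here all isotropic intermediate subalgebras are toral. On $M=G$, this means that no copy of $\mathfrak{su}(2)$ is isotropic, since every non-abelian subalgebra of $\g$ contains one. There are finitely many conjugacy classes of such copies, and each imposes one non-trivial linear condition on $Q$. So Corollary \ref{cor: generic} follows from Theorem \ref{thm: general}. For instance, on $SU(2)\times SU(2)$ the level $k_1Q_0\oplus k_2Q_0$, with $Q_0$ a bi-invariant metric, is semistable if and only if $k_1k_2(k_1+k_2)\neq0$. It is stable if and only if $k_1k_2>0$.

\subsection*{Unstable levels}
These are the remaining ones. Immortality can fail here: for $H=0$ we have the Ricci flow, which becomes extinct on every compact homogeneous space that is not flat \cite{Bo15}. We do not claim that every unstable class contains such a solution, nor that solutions converge when the level is only semistable.

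\medskip

The argument is the same for all types up to its last step. Along an invariant solution, $H(t)=H(0)+db(t)$ with $b(t)=-\int_0^td^*H\,ds$. Let $\xi(t)$ be the $g(t)$-coclosed moment map given by Eqn.~\ref{eqn: gauge}. It is smooth in $t$ and has level $Q$. Write $\xi_\alpha=\xi_{X_\alpha}$ and put
$$E=\sum_\alpha\left(|X_\alpha|^2+|\xi_\alpha|^2\right).$$
This function is $G$-invariant, so it depends only on $t$. The estimate on which everything rests is
\begin{equation}\label{eqn: monotone}
\frac{dE}{dt}\leq0.
\end{equation}

\section{The proof of Theorem \ref{thm: general}}

We identify vectors and $1$-forms using $g$. The divergence of an invariant vector field on $M$ is constant and has mean zero, so it vanishes. We use this repeatedly.

Let $h$ be an invariant symmetric $2$-tensor and $\beta$ an invariant $2$-form. Along $(g+sh,H+s\,d\beta)$, the first variations are \cite[Theorem 1.174]{Besse}
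$$sc'=-\Delta\tr h+\dv\dv h-\ip{h,ric},\qquad (|H|^2)'=-3\ip{h,H^2}+6H_{ijk}\nabla_i\beta_{jk}.$$
The first two terms of $sc'$ vanish, and $H_{ijk}\nabla_i\beta_{jk}$ differs from $\ip{\beta,d^*H}$ by the divergence of an invariant field. Thus
\begin{equation}\label{eqn: variation}
\cS'=-\ip{h,\cR}-\tfrac12\ip{\beta,d^*H}.
\end{equation}
In particular, along the flow we have the well-known formula
\begin{equation}\label{eqn: S monotone}
\frac{d\cS}{dt}=W:=2|\cR|^2+\tfrac12|d^*H|^2.
\end{equation}

Now let $\xi$ be a coclosed moment map for an invariant pair $(g,H)$, and set $X^\pm=\frac12(X\pm\xi_X)$. Note that
\begin{equation}\label{eqn: level}
X=X^++X^-,\qquad |X^+|^2-|X^-|^2=Q(X,X).
\end{equation}
We test Eqn.~\ref{eqn: variation} on the invariant deformation
$$h=\sum_\alpha(X_\alpha\otimes X_\alpha-\xi_\alpha\otimes\xi_\alpha),\qquad \beta=\sum_\alpha(\xi_\alpha\otimes X_\alpha-X_\alpha\otimes\xi_\alpha).$$

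\begin{lemma}\label{lemma: pairing}
For this deformation,
$$\ip{h,\cR}+\tfrac12\ip{\beta,d^*H}=2\sum_\alpha\left(|\nabla^+X_\alpha^+|^2+|\nabla^-X_\alpha^-|^2\right).$$
\end{lemma}

\begin{remark*}
For $H=0$ and $\xi=0$, this is Bochner's formula for Killing fields. The lemma does not involve the flow or the type of $Q$.
\end{remark*}

Our second lemma concerns metrics alone.

\begin{lemma}\label{lemma: degeneration}
Let $g_m$ be invariant metrics on $G/K$ converging to a semi-definite form $g_\infty$ on $\fp$.
\begin{enumerate}
\item If $sc(g_m)$ is bounded below and $\ker g_\infty\neq0$, then $\fk\oplus\ker g_\infty$ contains an intermediate subalgebra.
\item If $sc(g_m)\to+\infty$, then $\fk\oplus\ker g_\infty$ contains a non-toral intermediate subalgebra.
\end{enumerate}
\end{lemma}

We postpone both proofs and first deduce the theorem.

\begin{proof}[Verification of \ref{eqn: monotone}]
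Differentiating Eqn.~\ref{eqn: gauge} gives $\partial_t\xi_X=i_Xd^*H+d\dot f_X$. As $\partial_tg=-2\cR$, we have
\begin{align*}
\partial_t|X|^2&=-2\cR(X,X),\\
\partial_t|\xi_X|^2&=2\cR(\xi_X,\xi_X)-2\,d^*H(\xi_X,X)+2\dv(\dot f_X\,\xi_X),
\end{align*}
where the last term uses $\dv\xi_X=0$. On summing over $X=X_\alpha$, that term becomes the divergence of an invariant field. Hence
$$\frac{dE}{dt}=-2\ip{h,\cR}-\ip{\beta,d^*H},$$
which is non-positive by Lemma \ref{lemma: pairing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $[0,T)$ be the maximal interval of existence, and put $E_0=E(0)$. At $o$, the sum $\sum|X_\alpha|^2$ is the trace of $g$ relative to $(\cdot,\cdot)|_\fp$. So Eqn.~\ref{eqn: monotone} gives
$$g(t)\leq E_0\,(\cdot,\cdot)|_\fp,\qquad |\xi_X|_{g(t)}\leq\sqrt{E_0}\,\|X\|.$$
Together these bound $\xi_X(o)$ in a fixed norm. An equivariant map $\g\to\Omega^1(M)$ is determined by its values at $o$, and $H$ depends linearly on $\xi$ through $i_XH=d\xi_X$. Therefore $H(t)$ is bounded. The solution can only leave every compact set if $g(t)$ degenerates.

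Suppose that $g(t_m)\to g_\infty$ for some times $t_m$. For $X\in\g$, with component $X_\fp$ in $\fp$, evaluation at $o$ gives
$$|Q(X,X)|=|\xi_X(X)|\leq\sqrt{E_0}\,\|X\|\,|X_\fp|_{g(t_m)}.$$
Letting $m\to\infty$, we find
\begin{equation}\label{eqn: isotropic}
Q=0\quad\text{on }\ \fk\oplus\ker g_\infty.
\end{equation}

Assume $Q$ is semistable. As $sc\geq\cS$, Eqn.~\ref{eqn: isotropic} and Lemma \ref{lemma: degeneration}(2) show that $\cS$ is bounded above on $[0,T)$. By Eqn.~\ref{eqn: S monotone}, $\int_0^TW\,dt<\infty$. If $T$ were finite, the Cauchy-Schwarz inequality would give $\int_0^T|\partial_tg|_g\,dt<\infty$, and the metrics $g(t)$ would be uniformly equivalent. The solution would then stay in a compact set and extend past $T$. This proves (1).

Now assume $Q$ is stable. We have $sc\geq\cS\geq\cS(0)$, so by Eqn.~\ref{eqn: isotropic} and Lemma \ref{lemma: degeneration}(1), no limit $g_\infty$ is degenerate. Thus the solution stays in a compact set $\mathcal K$ of invariant pairs in the class $[H(0)]$, and $\cS$ increases to a finite limit $\cS_\infty$. If this value is attained, the solution is Bismut-Ricci flat from then on. Suppose it is not attained.

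The invariant pairs in the class form an open subset of an affine space, on which $\cS$ is real analytic. By Eqn.~\ref{eqn: variation}, its Euclidean gradient satisfies $|\mathrm{grad}\,\cS|\leq C\sqrt W$ on $\mathcal K$. The \L ojasiewicz inequality \cite{Loj} says that an analytic function $f$ satisfies $|f-f(z)|^\theta\leq C|\mathrm{grad}\,f|$ near any given point $z$, for some $\theta\in(0,1)$. Cover $\mathcal K\cap\{\cS=\cS_\infty\}$ by finitely many such neighborhoods. For large $t$ we get $(\cS_\infty-\cS)^\theta\leq C\sqrt W$ with a fixed $\theta$, and so
$$-\frac{d}{dt}(\cS_\infty-\cS)^{1-\theta}=(1-\theta)\frac{W}{(\cS_\infty-\cS)^{\theta}}\geq c\sqrt W$$
with $c>0$. Hence $\int_0^\infty\sqrt W\,dt<\infty$. On $\mathcal K$, the speeds of $g$, $b$ and $H$ are at most $C\sqrt W$. So all three converge, and $W=0$ at the limit. This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: pairing}]
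Fix $X$ and write $\xi=\xi_X$. We view $\nabla V$ as the tensor $\nabla_jV_k$. Then $\nabla X$ is skew, and the moment map equation reads
$$\nabla\xi=\sigma+\tfrac12\,i_XH$$
with $\sigma$ symmetric. Put $\omega=\nabla X-\frac12i_\xi H$, which is skew. From $\nabla^\pm V=\nabla V\mp\frac12i_VH$ we obtain
\begin{equation}\label{eqn: omega sigma}
2\nabla^+X^+=\omega+\sigma,\qquad 2\nabla^-X^-=\omega-\sigma.
\end{equation}

A divergence-free field $V$ satisfies $\dv(\nabla_VV)=ric(V,V)+\nabla_jV_k\nabla_kV_j$. Applying this to $X$ and to $\xi$ gives
\begin{align*}
ric(X,X)&=|\nabla X|^2+\dv(\nabla_XX),\\
ric(\xi,\xi)&=\tfrac14H^2(X,X)-|\sigma|^2+\dv(\nabla_\xi\xi).
\end{align*}
Next consider the field $U_j=H_{ijk}\xi_iX_k$. We have $\nabla_jH_{ijk}=(d^*H)_{ik}$ and
$$H_{ijk}(\nabla_j\xi_i)X_k=\tfrac12H_{ijk}H_{lji}X_lX_k=-\tfrac12H^2(X,X).$$
Therefore
$$d^*H(\xi,X)=\tfrac12H^2(X,X)-\ip{i_\xi H,\nabla X}+\dv U.$$
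When we combine these three formulas, the terms $H^2(X,X)$ cancel. With $Z=\nabla_XX-\nabla_\xi\xi+U$, the result is
\begin{align*}
\cR(X,X)-\cR(\xi,\xi)+d^*H(\xi,X)&=|\nabla X|^2-\ip{i_\xi H,\nabla X}+\tfrac14|i_\xi H|^2+|\sigma|^2+\dv Z\\
&=|\omega|^2+|\sigma|^2+\dv Z.
\end{align*}
Now sum over $X=X_\alpha$. The left side becomes $\ip{h,\cR}+\frac12\ip{\beta,d^*H}$. The field $Z$ is quadratic and equivariant in $X$, so its sum is invariant and has no divergence. The lemma follows from Eqn.~\ref{eqn: omega sigma}, since $\omega$ and $\sigma$ are orthogonal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: degeneration}]
We suppress the index $m$ and pass to subsequences freely. Let $e_1,\dots,e_n$ be a $(\cdot,\cdot)$-orthonormal basis of $\fp$ diagonalizing $g_m$, with eigenvalues $x_1\leq\dots\leq x_n$. We may assume that the $e_i$ converge and that all ratios $x_i/x_j$ converge in $[0,\infty]$. Put
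$$c_{ijk}=([e_i,e_j],e_k),\qquad \kappa_i=\sum_Z\|[Z,e_i]\|^2,$$
where $Z$ runs over an orthonormal basis of $\fk$. The $c_{ijk}$ are totally skew, and the Killing form $B$ satisfies $-B(e_i,e_i)=2\kappa_i+\sum_{j,k}c_{ijk}^2$. So the formula for scalar curvature \cite[7.39]{Besse} becomes
$$sc=-\frac12\sum_i\frac{B(e_i,e_i)}{x_i}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{x_k}{x_ix_j}=\sum_i\frac{\kappa_i}{x_i}+\frac1{12}\sum_{i,j,k}c_{ijk}^2\,\phi(x_i,x_j,x_k).$$
Here $\phi$ is symmetric, and for $x\leq y\leq z$,
\begin{equation}\label{eqn: phi}
\phi(x,y,z)=\frac{x(2y+2z-x)-(z-y)^2}{xyz}\leq\frac1y\left(4-\frac{(z-y)^2}{yz}\right).
\end{equation}

Group the indices into consecutive blocks, so that ratios within a block stay bounded and ratios between blocks do not. Let $I_s$ be the union of the first $s$ blocks, and $y_s=\max_{i\in I_s}x_i$. Set
$$A_s=\sum_{i\in I_s}\kappa_i+\sum_{i,j,k\in I_s}c_{ijk}^2,\qquad D_s=\sum_{i,j\in I_s,\ k\notin I_s}c_{ijk}^2.$$
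These are bounded. If the two largest indices of a triple lie in block $s$, Eqn.~\ref{eqn: phi} gives $\phi\leq C/y_s$. Every other triple contributes to at least one and at most $n$ of the sums $D_s$. For each such $s$, Eqn.~\ref{eqn: phi} gives $y_s\phi\to-\infty$. Hence there are numbers $N_m\to\infty$ with
\begin{equation}\label{eqn: sc bound}
sc(g_m)\leq\sum_s\frac{CA_s-N_mD_s}{y_s}.
\end{equation}

The span $V_s$ of $\{e_i: i\in I_s\}$ is a sum of eigenspaces for large $m$, so it is $\Ad(K)$-invariant. Let $\fm_s$ be its limit. If $y_s\to0$, then $\fm_s\subset\ker g_\infty$. If $D_s\to0$, then $\fk\oplus\fm_s$ is a subalgebra.

In case (1), $y_1\to0$. Multiplying Eqn.~\ref{eqn: sc bound} by $y_1$ shows that $N_mD_1$ is bounded, and so $\fk\oplus\fm_1$ is the required subalgebra.

In case (2), some summand of Eqn.~\ref{eqn: sc bound} tends to $+\infty$. For this $s$ we have $y_s\to0$, $A_s>0$ and $D_s/A_s\to0$. Thus, with $\fm=\fm_s$, the space $\fl=\fk\oplus\fm$ is an intermediate subalgebra in $\fk\oplus\ker g_\infty$. Suppose it were toral, that is, $[\fl,\fm]=0$.

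Being $\fk$-invariant, $V_s$ is the sum of its intersections with the centralizer of $\fk$ and with the orthogonal complement of that centralizer. The second intersection is zero for large $m$, since $V_s\to\fm$. So for $i,j\in I_s$ we have $\kappa_i=0$ and $[e_i,e_j]\perp\fk$. As $D_s/A_s\to0$, the brackets $[e_i,e_j]/\sqrt{A_s}$ converge to the values of a non-zero bilinear map $\zeta:\fm\times\fm\to\fm$.

Realize $\g$ as an algebra of skew-Hermitian matrices. The elements of $\fm$ commute, so for $v$ in a dense subset of $\fm$, every element of $\fm$ is a polynomial in $v$. Take such a $v$ and any $u\in\fm$, and write $\zeta(v,u)=P(v)$. Choose $v_m,u_m\in V_s$ converging to $v,u$. Since $P(v_m)$ commutes with $v_m$,
$$\tr\big([v_m,u_m]\,P(v_m)\big)=0.$$
Dividing by $\sqrt{A_s}$ and passing to the limit gives $\tr\zeta(v,u)^2=0$, so $\zeta(v,u)=0$. By density $\zeta=0$, a contradiction.
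\end{proof}

\section{The proofs of Theorems \ref{thm: simple} and \ref{thm: groups}}

Let $M=G$ and let $Q$ be a bi-invariant metric. We begin with the fixed points. Suppose $(g,H)$ is a left-invariant Bismut-Ricci flat pair in $[H_Q]$, and choose a coclosed moment map of level $Q$. The left side of Lemma \ref{lemma: pairing} is zero, so
\begin{equation}\label{eqn: parallel}
\nabla^+X^+=0,\qquad \nabla^-X^-=0\qquad\text{for all }X\in\g.
\end{equation}
By Eqn.~\ref{eqn: level}, $X^+$ is nowhere zero when $X\neq0$. The fields $X_\alpha^+$ therefore form a global $\nabla^+$-parallel frame, and the pair is Bismut flat. As the level $Q$ is stable, Theorem \ref{thm: general} now gives Theorem \ref{thm: groups}(1).

\begin{proof}[Proof of Theorem \ref{thm: groups}(2)]
Let $(g,H)$ be as above, with $G$ simply-connected and hence semisimple. Write $X^R$ and $X^L$ for the right- and left-invariant fields with value $X$ at $e$.

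Eqn.~\ref{eqn: parallel} says that $\nabla X^\pm=\pm\frac12i_{X^\pm}H$. So the fields $X^\pm$ are Killing, they satisfy $dX^\pm=\pm i_{X^\pm}H$, and
$$[X^+,Y^-]=\nabla_{X^+}Y^--\nabla_{Y^-}X^+=\tfrac12H(X^+,Y^-,\cdot)+\tfrac12H(Y^-,X^+,\cdot)=0.$$
With all brackets taken as vector fields, equivariance then gives
$$[X,Y]^\pm=[X,Y^\pm]=[X^\pm,Y^\pm].$$
Thus the fields $X^+$ generate a second left action of $G$ on $M$. They form a frame, so the orbit map $F:G\to M$ through $e$ is a covering, and hence a diffeomorphism.

We have $F^*X^+=X^R$. These fields are Killing and have constant inner products, so $Q'=F^*g$ is bi-invariant. The equation $dX^+=i_{X^+}H$ gives $F^*H=H_{Q'}$. The field $F^*X^-$ commutes with all right-invariant fields, so it equals $-(\rho X)^L$ for a linear map $\rho:\g\to\g$. The bracket relation shows that $\rho$ is a homomorphism. Since $F^*X=X^R-(\rho X)^L$, the map $F^{-1}$ carries the original action to
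\begin{equation}\label{eqn: twisted action}
a\cdot x=a\,x\,\rho(a)^{-1}.
\end{equation}
In particular $F^{-1}=\Psi_\rho$, and $(g,H)=\Psi_\rho^*(Q',H_{Q'})$.

Eqn.~\ref{eqn: level} now reads $Q=Q'-\rho^*Q'$, so $\rho$ is a strict contraction for $Q'$. The images $\rho^j(\g)$ stabilize to a semisimple subalgebra on which $\rho$ is an automorphism. There $\rho$ preserves the Killing form and has determinant $\pm1$, so this subalgebra is zero. Hence $\rho$ is nilpotent, and iterating $Q'=Q+\rho^*Q'$ gives $Q'=Q_\rho$.

Conversely, let $\rho$ be a nilpotent endomorphism. The form $Q_\rho$ is a bi-invariant metric, so the action in Eqn.~\ref{eqn: twisted action} preserves $(Q_\rho,H_{Q_\rho})$. The stabilizer of $e$ is the fixed point set of $\rho$, which is trivial because a power of $\rho$ is constant. The orbit of $e$ is then open and closed, and $\Psi_\rho$ is an equivariant diffeomorphism. So $\Psi_\rho^*(Q_\rho,H_{Q_\rho})$ is left-invariant and Bismut flat. A moment map for the action in Eqn.~\ref{eqn: twisted action} is
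$$\xi_X=Q_\rho\big(X^R+(\rho X)^L,\,\cdot\,\big).$$
Its level is $Q_\rho-\rho^*Q_\rho=Q$, and so the pair lies in $[H_Q]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: conjecture} and Theorem \ref{thm: simple}]
Left-invariant pairs and their classes depend only on $\g$, so we may assume that $G$ is simply-connected. A bi-invariant metric $Q'$ has $sc=-\frac14\tr_{Q'}B$ and $|H_{Q'}|^2=-\tr_{Q'}B$. The fixed point associated with $\rho$ therefore has
$$\cS=\tfrac16\tr_{Q_\rho}(-B)\leq\tfrac16\tr_Q(-B)=\cS(Q,H_Q).$$
The inequality holds because $Q_\rho\geq Q$ and $-B>0$, and it is strict unless $\rho=0$. By Theorem \ref{thm: groups}, every left-invariant pair in $[H_Q]$ flows to one of these fixed points. By Eqn.~\ref{eqn: S monotone}, $\cS$ increases on the way unless the pair is already fixed. This proves part (2) of the corollary.

We also see that the conjecture holds exactly when $0$ is the only nilpotent endomorphism of $\g$. If a simple ideal $\g_i$ embeds into a different simple ideal $\g_j$, then projecting to $\g_i$ and embedding gives $\rho\neq0$ with $\rho^2=0$. If there is no such embedding, every endomorphism maps each simple ideal to itself, either by zero or by an automorphism. A nilpotent one is then zero. This proves part (1), and Theorem \ref{thm: simple} is the case of a single simple ideal.
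\end{proof}

\end{document}
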